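\documentclass[aps,pra,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Which Symmetries of Minkowski Space Can a Sprinkling Break?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Poisson sprinkling of Minkowski space does not select a rest frame. Kent pointed out that it does select a spatial direction once two timelike separated points are marked. This leaves open which symmetries a sprinkling can break with the help of given data. We classify them, in every space-time dimension $n\geq 3$.

Suppose the data leave unbroken a closed subgroup $H$ of the Poincar\'e group. If $H$ is compact, every Poincar\'e invariant random point set, Poisson or not, breaks $H$ completely. If $H$ is essentially a group of boosts along one axis, every such point set again breaks $H$, by selecting a Lorentz image of the hypercubic lattice. In four dimensions, three marked points spanning a spacelike plane are enough for this. For every other $H$, a Poisson sprinkling can select no geometric object that is not already fixed by $H$. The Poisson process thus breaks exactly those groups that every invariant point process must break.

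We also show that the causal order of a Poisson sprinkling almost surely determines all its space-time intervals exactly, so that our constructions need only the bare causal set.
\end{abstract}
\maketitle

\section{Introduction: Kent, Dowker and Sorkin on broken symmetries}

If space-time is discrete, one might expect the discreteness to show itself through preferred directions, as it does in a crystal. Causal set theory aims to avoid this by representing Minkowski space by a \emph{sprinkling}, a set of points drawn from a Poisson process of constant density. The process is Poincar\'e invariant. Dowker, Henson and Sorkin \cite{dhs} argued that its individual outcomes are also invariant in the sense that matters physically. Bombelli, Henson and Sorkin \cite{bhs} (BHS) then proved that no measurable Lorentz covariant rule can extract a timelike direction from a sprinkling, even when an origin is given.

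Kent \cite{kent} raised two difficulties. The first is that Poincar\'e invariant propositions about a sprinkling all have probability zero or one, which, he argued, makes the model hard to test. The second is a lacuna in the BHS theorem. Two marked points $P\prec Q$ leave the continuum symmetric under rotations about the line $PQ$. A sprinkling destroys this symmetry, since one of its points lies closest to the segment. Kent argued that a full proof of invariance would have to deal with every choice of given data, and with whatever symmetry those data leave.

\subsection{The Dowker--Sorkin conjecture}

Dowker and Sorkin \cite{ds} do not accept these criticisms. Their concern is with what a sprinkling can do unaided, and they use a zero-one law to show that it cannot select an orientation, a lattice of points, or a lattice of timelike directions. They adopt the following criterion:
\begin{quote}
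if a sprinkling breaks a spacetime symmetry it will be because one can deduce from it some geometrical object $X$ whose invariance group $H$ is a proper subset of the full group $G$ of symmetries. \cite{ds}
\end{quote}
They expect their examples to be typical:
\begin{quote}
More generally we conjecture that a sprinkling will almost surely preserve the full group $G$ \ldots\ \cite{ds}
\end{quote}

We thus have one example of symmetry breaking, several cases in which it is impossible, and a conjecture. There is also a theorem of Evans \cite{evans}: for a closed group of volume preserving linear maps, the invariant events of a Poisson process all have probability zero or one precisely when the group is not compact. One might guess from all this that a sprinkling can break compact groups and no others.

We show that the guess is wrong, and that it fails for exactly one family of groups. The classification contains the zero-one law, the BHS theorem for Poisson sprinklings, Kent's example and, in the formulation given below, the Dowker--Sorkin conjecture.

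\section{What counts as breaking a symmetry?}

We work in Minkowski space $M^n$ with $n\geq3$. In inertial coordinates $x=(x_0,\ldots,x_{n-1})$ we write $|x|$ for the Euclidean norm. Let $L=O(n-1,1)$, let $G$ be the full Poincar\'e group, and let $L_0$ and $G_0$ be their identity components. The Lorentz part of $g\in G$ is written $\bar g$.

Let $\Omega$ be the set of locally finite subsets $S\subset M^n$, with the $\sigma$-algebra generated by the numbers of points in bounded Borel sets. A \emph{sprinkling process} is any $G_0$-invariant probability measure on $\Omega$ under which $S$ is almost surely non-empty. The Poisson process of density $\rho>0$ is one example.

By a \emph{geometric object} we mean a point of a homogeneous space $Y=A/K$, where $A$ is the group of all invertible affine maps of $\R^n$ and $K$ is a closed subgroup. This covers points, directions, orientations, frames and lattices of any shape. It covers every object whose invariance group is a closed subgroup $K$ of $G$, since $G/K\subset A/K$. Some such restriction is needed, for otherwise $S$ itself would count as a symmetry breaking object.

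Now suppose some data are given, whose symmetry group is a closed subgroup $H\subseteq G$. An \emph{$H$-covariant rule} is a measurable map $\phi$ from an $H$-invariant measurable subset of $\Omega$ to some $Y$, such that
\begin{equation}
\phi(hS)=h\,\phi(S)\qquad\text{for all } h\in H .
\end{equation}
A process \emph{breaks} $H$ if some such rule produces, with positive probability, an object that is not fixed by $H$.

Call $a\in G$ \emph{hyperbolic} if $\bar a$ has an eigenvalue of modulus other than one. Call $H$ \emph{boost-like} if
\begin{equation}
H=\{\,qa^j : q\in Q,\ j\in\Z\,\}
\end{equation}
for some hyperbolic $a\in H$ and some compact $Q\subset H$. The boosts along one axis form a boost-like group, as do $O(1,1)\times O(n-2)$ and the powers of a single boost.

\begin{theorem}\label{main}
Let $H$ be a closed subgroup of the Poincar\'e group.

(i) If $H$ is compact, then every sprinkling process admits an $H$-covariant rule that almost surely produces a full Lorentz frame, fixed by no element of $H$ except the identity.

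(ii) If $H$ is boost-like, then every sprinkling process admits an $H$-covariant rule that almost surely produces a lattice of vectors $\Lambda\Z^n$, with $\Lambda\in L$, that is not fixed by $H$.

(iii) If $H$ is neither compact nor boost-like, then for the Poisson process every $H$-covariant rule either almost never produces an object, or almost surely produces one and the same object, which is fixed by $H$.
\end{theorem}

So the Poisson process breaks a non-trivial group $H$ if and only if $H$ is compact or boost-like, and it then does so in common with every other sprinkling process. Part (iii) with $H=G$ is the Dowker--Sorkin conjecture for geometric objects in our sense. Taking $Y$ to be a single point gives the zero-one law.

\subsection{Marked points in four dimensions}

Suppose the data are finitely many labelled points of $M^4$. Then $H$ fixes their affine span pointwise, and Theorem \ref{main} gives the following list.
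\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Span of the marked points & $H$ & A Poisson sprinkling selects\\
\hline
point & $O(3,1)$ & nothing new\\
spacelike line & $O(2,1)$ & nothing new\\
null line & $O(2)\ltimes\R^2$ & nothing new\\
timelike line & $O(3)$ & a frame\\
spacelike plane & $O(1,1)$ & a lattice, but no frame\\
null plane & $O(1)\ltimes\R$ & nothing new\\
timelike plane & $O(2)$ & a frame\\
dimension three or four & order at most $2$ & a frame\\
\hline
\end{tabular}
\end{center}
The four unbroken groups contain null rotations, so they are neither compact nor, by Lemma \ref{structure} below, boost-like. Kent's example is the fourth row. In the fifth row we can attach the lattice to one of the marked points, obtaining a hypercubic crystal in space-time.

The marked points may also be required to belong to the sprinkling. The Mecke equation \cite{lp} says that, for measurable $f\geq0$,
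\begin{equation}\label{mecke}
\E\sum_{\text{distinct } P_1,\ldots,P_k\in S} f(P_1,\ldots,P_k;S)
=\rho^k\!\int \E\, f(P_1,\ldots,P_k;S\cup\{P_1,\ldots,P_k\})\,dP_1\cdots dP_k .
\end{equation}
A measurable statement that holds almost surely whenever a fixed tuple is added to $S$ therefore holds almost surely for all tuples in $S$ at once.

\subsection{Where the methods come from}

Our proofs adapt ideas from ergodic theory. For a Poisson process and the powers of one boost, part (ii) is what Sinai's factor theorem \cite{sinai} and the Bernoulli property of geodesic flows \cite{ow} would lead one to expect. To treat all processes and all boost-like groups we use R.~Bowen's idea of specification \cite{rbowen}, with markers and successive approximations. Quas and Soo \cite{qs} used such methods to embed measure preserving maps in geodesic flows.

Part (iii) is an entropy argument. Its closest relatives concern countable sofic groups. Factors of Bernoulli actions have positive entropy \cite{kerr}, whereas Lipschitz actions on compact finite dimensional spaces do not, if the group has an infinite cyclic subgroup of infinite index \cite{lbowen}. Here the groups may be continuous, they need not act properly on $M^n$, and $Y$ need not be compact. We therefore give a direct count, which uses none of these theorems.

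\section{The first lacuna is unavoidable}

We begin by showing that every sprinkling process gives points in general position. In any fixed inertial coordinates, put
\begin{equation}
u=x_0+x_1,\qquad v=x_0-x_1,\qquad y=(x_2,\ldots,x_{n-1}),\qquad \ell(x)=|uv| .
\end{equation}

\begin{lemma}\label{generic}
For every sprinkling process, almost surely (a) $S$ lies in no hyperplane, (b) the numbers $|x|$, for $x\in S$, are distinct, and (c) the numbers $\ell(x)$, for $x\in S$, are distinct and non-zero.
\end{lemma}

\begin{proof}
The probability that $S$ lies in some hyperplane and comes within Euclidean distance $1$ of $x$ does not depend on $x$. Its average over a ball of radius $R$ is $O(1/R)$, so it is zero. Since $S$ is non-empty, this gives (a).

For $g\in G_0$ the sets $S$ and $gS$ have the same distribution. By Fubini's theorem it is enough to fix $S$ and prove (b) and (c) for $gS$, for Haar almost every $g$. Each possible failure is the vanishing of one of the functions
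\[
|gx|^2-|gx'|^2,\qquad \ell(gx')^2,\qquad \ell(gx)^2-\ell(gx')^2 ,
\]
where $x\neq x'$ are points of $S$. These are real analytic on the connected group $G_0$. None vanishes identically, since for $n\geq3$ we can arrange that $gx=0$ and $\ell(gx')\neq0$. Their zero sets thus have measure zero, and there are only countably many of them.
\end{proof}

Next, an unoriented timelike direction and a sequence of vectors $z_1,z_2,\ldots$ spanning $\R^n$ together determine a Lorentz frame. Orient the direction so that the first $z_i$ not orthogonal to it has positive time component. Then apply the Gram--Schmidt procedure to the spatial parts of the $z_i$, skipping any that depend linearly on their predecessors. This \emph{frame construction} commutes with every element of $L$. We identify a frame with the element of $L$ that takes the standard basis to it.

\begin{proof}[Proof of Theorem \ref{main}(i)]
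A compact $H$ fixes a point, found by averaging over an orbit. It also fixes an unoriented timelike direction, found by averaging the images of a timelike vector, each with its sign chosen to make it future pointing. Take these as origin and time axis. Then $H$ acts linearly and preserves $|x|$. List the points of $S$ by increasing $|x|$ and apply the frame construction. By Lemma \ref{generic} this rule is almost surely defined. It is $H$-covariant, and a linear map that fixes a frame is the identity.
\end{proof}

Replacing the Poisson process by a different point process therefore cannot remove Kent's lacuna.

\section{A second lacuna: boosts}

In this section $H$ is boost-like and the sprinkling process is arbitrary. Replacing $a$ by $a^2$ and enlarging $Q$, we may assume $a\in G_0$.

The plan is as follows. The sprinkling cuts the line of rapidities into blocks, and these combine into ever longer blocks. We give each block a lattice. The lattice of a long block is chosen so that, seen from most rapidities in each of its sub-blocks, it is very close to the lattice of that sub-block. The lattices then converge.

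\subsection{Rapidities and markers}

\begin{lemma}\label{structure}
There are inertial coordinates in which every $h\in H$ has one of the forms
\begin{equation}\label{form}
(u,v,y)\mapsto(\alpha u,\ \alpha^{-1}v,\ Oy+c),\qquad
(u,v,y)\mapsto(\alpha v,\ \alpha^{-1}u,\ Oy+c),
\end{equation}
with $\alpha\neq0$ and $O\in O(n-2)$. The element $a$ has the first form, with $\alpha=e^\kappa$ and $\kappa>0$.
\end{lemma}

\begin{proof}
The usual normal form for hyperbolic Lorentz transformations, with a shift of origin, puts $a$ in the stated form. Since $H=H^{-1}$, every element of $H$ can be written $a^jq^{-1}$ with $q\in Q$. As $a$ preserves $uv$, the function $uv$ is bounded on each $H$-orbit.

Given $h\in H$, write
\[
u\circ h=\alpha u+\beta v+\gamma(y),\qquad v\circ h=\alpha' u+\beta' v+\gamma'(y),
\]
with $\gamma$ and $\gamma'$ affine. The product of these functions is bounded on each sequence $a^jx$, along which $y$ grows at most linearly. Letting $j\to\pm\infty$ gives $\alpha\alpha'=\beta\beta'=0$. The gradients of $u\circ h$ and $v\circ h$ are non-zero and null, so $|\nabla\gamma|^2=4\alpha\beta$ and $|\nabla\gamma'|^2=4\alpha'\beta'$.

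If $\alpha'=0$, it follows in turn that $\gamma'$ is constant, $\beta'\neq0$, $\beta=0$, $\gamma$ is constant and $\alpha\neq0$. Boundedness of the product then forces $\gamma=\gamma'=0$. Since $h$ is an isometry, it has the first form. If $\alpha=0$, the same reasoning gives the second.
\end{proof}

We use these coordinates for the rest of the section. The group $H$ preserves $\ell$. A point with $\ell(x)\neq0$ has a \emph{rapidity} $s(x)=\frac12\log|u/v|$, and the maps (\ref{form}) act on rapidities by isometries of the line:
\begin{equation}
s(hx)=h\cdot s(x),\qquad h\cdot s=\pm s+\log|\alpha| .
\end{equation}
In particular $a\cdot s=s+\kappa$. No covariant rule can select a single rapidity, since no non-zero finite measure on $\R$ is invariant under this shift. A timelike direction has a rapidity, so no rule can select one of those either. We can, however, select sparse infinite sets of rapidities.

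\begin{lemma}\label{markers}
Given positive numbers $R_1,R_2,\ldots$, there are measurable $H$-covariant choices of subsets $S\supseteq D_1\supseteq D_2\supseteq\cdots$ with the following properties. Almost surely, the rapidities of the points of $D_k$ are more than $R_k$ apart, and are unbounded above and below. If $R_k\geq\kappa$, the probability that one of them lies in a given interval $[j\kappa,(j+1)\kappa)$, with $j\in\Z$, is at most $1/\lfloor R_k/\kappa\rfloor$.
\end{lemma}

\begin{proof}
List the closed balls with rational centre and radius on which $\ell\neq0$. Let $D_0=S\cap HB$ for the first ball $B$ that makes this set non-empty. The rapidity of $a^jq^{-1}x$, for $x\in B$ and $q\in Q$, is $j\kappa+O(1)$. Hence only finitely many points of $D_0$ have rapidity in any bounded interval.

Suppose $D_{k-1}$ is defined. For an interval $J$, call $x\in D_{k-1}$ \emph{$J$-isolated} if $\ell(x)\in J$ and no other $x'\in D_{k-1}$ with $|s(x')-s(x)|\leq R_k$ has $\ell(x')\in J$. By Lemma \ref{generic}(c), each point of $D_{k-1}$ is $J$-isolated for some rational interval $J$. In a fixed list of rational intervals, take the first $J$ for which there are $J$-isolated points, and let $D_k$ consist of these points.

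The set $D_k$ is covariant and non-empty, and its rapidities are more than $R_k$ apart. Their distribution is invariant under the shift by $\kappa$, so their supremum and infimum are almost surely infinite. For the same reason, the events that they meet $[j\kappa,(j+1)\kappa)$ all have the same probability. Any $\lfloor R_k/\kappa\rfloor$ consecutive such events are mutually exclusive.
\end{proof}

\subsection{Gluing lattices together}

Let $W=\{\Lambda\Z^n:\Lambda\in L\}$. The Poincar\'e group acts on $W$ through its Lorentz parts. The coordinate reflections preserve $\Z^n$, so $W=L_0/\Gamma$, where $\Gamma$ is the group of integer matrices in $L_0$. Let $b_t$ be the boost $(u,v,y)\mapsto(e^tu,e^{-t}v,y)$.

We need two classical facts. The first is that $W$ has an $L_0$-invariant probability measure \cite{bhc}. The second is that, for a connected simple Lie group with finite centre, every unbounded one-parameter subgroup is mixing on every finite volume quotient by a discrete subgroup \cite{hm}. Both apply for $n\geq3$. Thus, if $W_1$ and $W_2$ are non-empty open subsets of $W$, then $b_{-t}W_1$ meets $W_2$ for all sufficiently large $t$.

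The Euclidean norm on matrices defines a right invariant Riemannian metric on $L_0$. This gives $W$ a complete metric, in which $\dist(w,w')$ is the least distance from the identity of an element of $L_0$ taking $w$ to $w'$. Closed bounded subsets of $W$ are compact. We write
\begin{equation}
w(s)=b_{-s}w
\end{equation}
for the lattice $w$ as seen by an observer with rapidity $s$.

Let $N$ be the group of all maps (\ref{form}) with $c=0$. Let $N_1$ be its compact subgroup with $|\alpha|=1$, which is the stabiliser of the rapidity $0$. Elements of $N_1$ are orthogonal matrices, so they act isometrically on $W$. They conjugate $b_t$ to $b_{\pm t}$. For $h\in H$ we have
\begin{equation}\label{view}
(hw)(h\cdot s)=g\,w(s),\qquad\text{where } g=b_{-h\cdot s}\,\bar h\,b_s\in N_1 .
\end{equation}

\begin{lemma}\label{glue}
For each compact $C\subset W$ and $\epsilon>0$ there is $r\geq1$ with the following property. Let $I_1,\ldots,I_m$ be compact intervals, at least $r$ apart, and let $w_1,\ldots,w_m\in W$ satisfy $w_i(s)\in C$ for $s\in I_i$. Then there is $w\in W$ with
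\[
\dist(w(s),w_i(s))<\epsilon\qquad\text{for all $i$ and all } s\in I_i .
\]
\end{lemma}

\begin{proof}
The Lie algebra of $L_0$ is the orthogonal sum of three subspaces, on which conjugation by $b_t$ acts as $e^{-t}$, $1$ and $e^t$. The first is abelian. Let $U_\eta$ be the exponential of the open ball of radius $\eta$ in the first subspace, and $V_\eta$ the exponential of the open ball of radius $\eta$ in the sum of the other two. Both $U_\eta V_{\eta'}$ and $V_{\eta'}U_\eta$ are neighbourhoods of the identity. For $t\geq0$ we have $b_tU_\eta b_{-t}=U_{\eta e^{-t}}$ and $b_{-t}V_\eta b_t\subseteq V_\eta$. Hence
\begin{align}
z(s_0)\in U_\eta\, w(s_0)\ &\Longrightarrow\ \dist(z(s),w(s))<\eta e^{s-s_0}\quad\text{for } s\leq s_0,\label{back}\\
z(s_0)\in V_\eta\, w(s_0)\ &\Longrightarrow\ \dist(z(s),w(s))<\eta\quad\text{for } s\geq s_0.\label{forward}
\end{align}

Put $\eta=\min(\epsilon,1)/3$, and let $C'$ be the closed $1$-neighbourhood of $C$. We claim that there is $r\geq1$ such that
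\begin{equation}\label{connect}
b_{-t}U_\eta z\ \text{ meets }\ V_\eta z'\qquad\text{for all } z,z'\in C' \text{ and } t\geq r .
\end{equation}
Choose $\theta\leq\eta/2$ and a neighbourhood $\mathcal O\subseteq V_\theta U_\theta$ of the identity with $V_\theta\mathcal O\subseteq U_{\eta/2}V_\eta$. Cover $C'$ by finitely many open balls, so small that each lies in $\mathcal Oz$ for each of its points $z$. Mixing, applied to each pair of balls, gives $r\geq1$ such that $b_{-t}\mathcal Oz$ meets $\mathcal Oz'$ whenever $z,z'\in C'$ and $t\geq r$. So there is $g\in U_\theta$ with
\[
b_{-t}\,gz\in (b_{-t}V_\theta b_t)\,\mathcal Oz'\subseteq U_{\eta/2}V_\eta z' .
\]
Thus $g'b_{-t}\,gz\in V_\eta z'$ for some $g'\in U_{\eta/2}$. Since $(b_tg'b_{-t})g\in U_\eta$, this proves (\ref{connect}).

Now write $I_i=[p_i,q_i]$, in increasing order. We construct lattices $z_i$ with $z_i(p_i)\in V_\eta w_i(p_i)$, starting from $z_1=w_1$. Given $z_i$, we have $z_i(q_i)\in C'$ by (\ref{forward}). So (\ref{connect}), with $t=p_{i+1}-q_i$, gives $z_{i+1}$ with
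\[
z_{i+1}(q_i)\in U_\eta\, z_i(q_i),\qquad z_{i+1}(p_{i+1})\in V_\eta\, w_{i+1}(p_{i+1}) .
\]
For $s\in I_i$, equations (\ref{back}) and (\ref{forward}) give
\[
\dist(z_m(s),w_i(s))<\eta+\eta\sum_{j\geq i}e^{s-q_j}\leq\eta+\frac{\eta}{1-e^{-1}}<\epsilon ,
\]
so we can take $w=z_m$.
\end{proof}

\subsection{Selecting a lattice}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
\emph{The lattices to be avoided.} The elements of $N$ that act on rapidities by $s\mapsto s+\kappa$ form a compact set containing $\bar a$. Let $F$ be the set of lattices in $W$ fixed by at least one of them. Then $F$ is closed, and it contains every lattice fixed by $H$. It is $N$-invariant, since a conjugate of one of these elements is either another of them or the inverse of one. It does not contain $\Z^n$, since each of these elements multiplies the vector $(1,-1,0,\ldots,0)$ by $\pm e^{-\kappa}$.

Take a closed ball $Z$ about $\Z^n$ that misses $F$. Apply Lemma \ref{glue} with $C=\{\Z^n\}$, with $\epsilon$ the radius of $Z$, and with the one-point intervals $\{jr\}$ for $|j|\leq m$. Letting $m\to\infty$ and using the compactness of $Z$, we obtain $w_*\in W$ with $w_*(jr)\in Z$ for all $j\in\Z$. So every $w_*(s)$ lies in
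\[
C_0=N_1\{b_t:|t|\leq r\}Z .
\]
This set is compact and $N_1$-invariant, and it misses $F$. Choose $0<\delta<1$ so that its closed $2\delta$-neighbourhood also misses $F$.

\emph{Constants.} Let $C_1$ be the closed $\delta$-neighbourhood of $C_0$, and put $R_0=1$. For $k\geq1$, given $C_k$, choose $r_k\geq R_{k-1}$ as in Lemma \ref{glue} for $C=C_k$ and $\epsilon=2^{-k}\delta$. Put
\[
C_{k+1}=\{\,w(t):\dist(w,C_k)\leq1,\ |t|\leq r_k\,\} .
\]
All these sets are compact and $N_1$-invariant. Choose $R_k\geq4r_k$ so large that, by the bound in Lemma \ref{markers},
\begin{equation}\label{rare}
\Pr\big(\,|s(x)|\leq2r_k\text{ for some } x\in D_k\,\big)\leq2^{-k}.
\end{equation}
None of these choices depends on $S$.

\emph{Blocks.} A \emph{$k$-block} is a closed interval between consecutive rapidities of $D_k$. Its \emph{core} is the closed interval left when a length $r_k$ is removed from each end. Each $(k+1)$-block is a finite union of $k$-blocks.

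Each block $I$ has a covariantly defined frame $\Lambda_I\in L$. Of the two points of $D_k$ marking its ends, take the one, $x$, with smaller $\ell$. Take the timelike direction obtained by applying $b_{s(x)}$ to the time axis. List the vectors $x'-x$, for $x'\in S$, by increasing $|b_{-s(x)}(x'-x)|$, breaking ties by $\ell(x')$, and apply the frame construction. Since $N_1$ preserves the time axis and the Euclidean norm, replacing $S$ by $hS$ replaces $I$ by $h\cdot I$ and $\Lambda_I$ by $\bar h\Lambda_I$.

\emph{A lattice for each block.} We assign to each $k$-block $I$ a lattice $w_I$ such that
\begin{equation}\label{bounded}
w_I(s)\in C_k\qquad\text{for all } s\in I .
\end{equation}
Call $w$ \emph{admissible} for a $1$-block $I$ if $\dist(w(s),C_0)<\delta$ for all $s\in I$. Once the $k$-blocks have their lattices, call $w$ admissible for a $(k+1)$-block $J$ if
\begin{equation}\label{admissible}
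\dist(w(s),w_I(s))<2^{-k}\delta\qquad\text{for each $k$-block $I\subseteq J$ and all $s$ in its core.}
\end{equation}
In either case the admissible lattices form an open set. For a $1$-block this set contains $w_*$. For a $(k+1)$-block it is non-empty by (\ref{bounded}) and Lemma \ref{glue}, since the cores are at least $2r_k$ apart.

Fix, once and for all, a dense sequence $\omega_1,\omega_2,\ldots$ in $W$. Assign to each block $J$ the first admissible lattice in the dense sequence $\Lambda_J\omega_1,\Lambda_J\omega_2,\ldots$. Condition (\ref{bounded}) holds for $k=1$ by definition. It passes from $k$ to $k+1$ because every point of a $(k+1)$-block is within $r_k$ of the core of one of its $k$-blocks.

Each assignment is a first choice from a countable list, subject to Borel conditions, and so is measurable. By (\ref{view}) and induction on $k$, replacing $S$ by $hS$ carries each set of admissible lattices to its image under $h$. The block $h\cdot J$ of $hS$ therefore receives the lattice $hw_J$.

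\emph{The limit.} Consider those $S$ for which the construction is defined and for which each bounded interval lies in the core of a $k$-block for all large $k$. They form an $H$-invariant measurable set. By (\ref{rare}) and the Borel--Cantelli lemma, almost surely there is $k_0$ such that $[-r_k,r_k]$ lies in the core of a $k$-block for every $k\geq k_0$. Since $r_k\to\infty$, our set has probability one.

For $S$ in this set and $k$ large, let $I_k$ be the $k$-block whose core contains $0$. By (\ref{admissible}) at $s=0$, the limit
\begin{equation}
\phi(S)=\lim_{k\to\infty}w_{I_k}
\end{equation}
exists. For $h\in H$ and $k$ large, the core of $I_k$ also contains $h^{-1}\cdot0$, so the corresponding block of $hS$ is $h\cdot I_k$. Hence $\phi(hS)=h\phi(S)$.

\emph{The limit is not fixed by $H$.} Every interval of length $2R_k$ contains an open interval of length $R_k$ free of rapidities of $D_k$. It therefore contains a closed interval of length $2r_k\geq2R_{k-1}$ inside the core of a $k$-block. Starting from $[-r_{k_0},r_{k_0}]$ and working down to $k=1$, we find a rapidity $s$ that lies in a core at every level. Summing (\ref{admissible}) at this $s$ gives $\dist(b_{-s}\phi(S),C_0)\leq2\delta$. So $b_{-s}\phi(S)\notin F$, and hence $\phi(S)\notin F$.
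\end{proof}

The boosts along an axis obey a zero-one law for the Poisson process \cite{evans}, and they allow no preferred timelike direction. We now see that these two properties together do not protect a symmetry.

\section{Are there any other lacunae?}

From now on the process is Poisson. The idea is to compare two amounts of information. Well separated elements $h\in H$ give almost independent views $hS$ of the sprinkling, and hence almost independent objects $h\phi(S)$. Yet all these objects are approximately determined by a limited number of digits of $\phi(S)$. For boost-like groups the numbers of views and of digits grow at the same rate. For all other non-compact groups the views are too many.

\subsection{Counting independent views}

Represent affine maps by $(n+1)\times(n+1)$ matrices, and let $\|g\|$ be the larger of the operator norms of $g$ and $g^{-1}$. This is submultiplicative, is at least $1$, and is at least the spectral radius of $g$. Closed subsets of $G$ on which it is bounded are compact.

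The Euclidean norm on matrices defines a right invariant Riemannian metric on $A$, and hence a distance on $Y=A/K$. We truncate this distance at $1$. We also add to $Y$ a $G$-fixed point, at distance $1$ from all others, to stand for ``no object'', so that every rule is defined on all of $\Omega$. Conjugation by $g$ stretches matrices by at most $\|g\|^2$, so
\begin{equation}\label{lip}
\dist(gw,gw')\leq\|g\|^2\dist(w,w')\qquad\text{for } w,w'\in Y .
\end{equation}
Each compact subset of $Y$ can be covered by $O(\epsilon^{-D})$ balls of radius $\epsilon$, where $D=\dim A$.

\begin{lemma}\label{overlap}
For each Euclidean ball $B$ about the origin there is $c_B$ such that $\operatorname{vol}(B\cap gB)\leq c_B/\|g\|$ for all $g\in G$.
\end{lemma}

\begin{proof}
Let $B$ have radius $R$, and let $gx=\Lambda x+c$. The Lorentz matrices $\Lambda$ and $\Lambda^{-1}$ have the same operator norm $\sigma\geq1$. If $B$ meets $gB$, then $|c|$ and $|\Lambda^{-1}c|$ are at most $R(1+\sigma)$, so $\|g\|$ is at most a constant times $\sigma$. The least singular value of $\Lambda$ is $1/\sigma$, so $gB$ lies in a slab of thickness $2R/\sigma$.
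\end{proof}

Call a non-empty finite set $E\subset H$ \emph{$\theta$-sparse} if
\begin{equation}\label{sparse}
\sum_{h'\in E,\ h'\neq h}\frac1{\|hh'^{-1}\|}\leq\theta\qquad\text{for every } h\in E .
\end{equation}

\begin{lemma}\label{count}
Suppose an $H$-covariant rule $\phi$ is not almost surely constant. Then there are $\theta>0$ and $C<\infty$ such that every $\theta$-sparse $E\subset H$ satisfies
\begin{equation}\label{bound}
|E|\leq C\Big(1+\log\max_{h\in E}\|h\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be the distance from some point in the support of the distribution of $\phi(S)$. Then $\xi=f\circ\phi$ takes values in $[0,1]$ and is not almost surely constant, so
\[
\beta=\inf_{c\in\R}\E\,|\xi-c|>0 .
\]
Put $\eta=\beta/32$. By martingale convergence there are a ball $B$ about the origin and a $[0,1]$-valued function $\xi_B$, depending only on $S\cap B$, with $\E|\xi-\xi_B|\leq\eta$. Put $\theta=\eta/(\rho c_B)$. Fix also a compact set $Z\subseteq Y$ that contains $\phi(S)$ with probability at least $3/4$.

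Let $E$ be $\theta$-sparse, and let $T=\max_{h\in E}\|h\|$. For $h\in E$, let $B_h$ be the part of $h^{-1}B$ lying in no other $h'^{-1}B$ with $h'\in E$. By Lemma \ref{overlap} the part removed has volume at most $\eta/\rho$, so it contains a sprinkled point with probability at most $\eta$. Define
\[
\zeta_h=\xi_B\big(h(S\cap B_h)\big).
\]
These variables are independent, because the $B_h$ are disjoint. Since $f(h\phi(S))=\xi(hS)$, and $hS$ has the same distribution as $S$,
\begin{equation}\label{close}
\E\,|\zeta_h-f(h\phi(S))|\leq2\eta .
\end{equation}
By Markov's inequality, the average over $E$ of $|\zeta_h-f(h\phi(S))|$ is at most $8\eta=\beta/4$ with probability at least $3/4$.

Cover $Z$ by at most $C'T^{2D}$ balls of radius $\beta/(4T^2)$, where $C'$ does not depend on $E$. By (\ref{lip}), with probability at least $1/2$ the centre $w$ of one of these balls satisfies
\begin{equation}\label{fit}
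\frac1{|E|}\sum_{h\in E}|\zeta_h-f(hw)|\leq\frac\beta2 .
\end{equation}
For any fixed $w$, however, the terms of this sum are independent and lie in $[0,1]$. By (\ref{close}) and the definition of $\beta$, each has mean at least $\beta-2\eta\geq3\beta/4$. Hoeffding's inequality \cite{hoeffding} thus bounds the probability of (\ref{fit}) by $\exp(-|E|\beta^2/8)$. Hence
\[
\tfrac12\leq C'T^{2D}\exp(-|E|\beta^2/8),
\]
which gives (\ref{bound}).
\end{proof}

\subsection{Groups with too many views}

\begin{lemma}\label{unbounded}
A closed non-compact subgroup $H\subseteq G$ contains an element whose powers are unbounded.
\end{lemma}

\begin{proof}
A non-compact connected Lie group contains a closed subgroup isomorphic to $\R$ \cite{iwasawa}. So we may suppose the identity component $H_0$ is compact. Suppose also that every element of $H$ has bounded powers. Since $H/H_0$ is discrete, every element then has a positive power in $H_0$.

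The group $H$ acts on the vector space of $H_0$-invariant quadratic forms on $\R^{n+1}$, and each of its elements acts with finite order. By a theorem of Schur \cite{cr}, a group of complex matrices all of finite order is conjugate to a group of unitary matrices. The orbits of $H$ in this space are therefore bounded. The space contains a positive definite form, obtained by averaging over $H_0$. So $H$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $H$ be neither compact nor boost-like, and suppose some $H$-covariant rule is not almost surely constant. Take $\theta$ and $C$ from Lemma \ref{count}, and take $a\in H$ with unbounded powers.

\emph{Suppose $a$ is not hyperbolic.} All eigenvalues of its matrix have modulus one, so its Jordan form has a non-trivial block. Hence
\[
c_1|j|\leq\|a^j\|\leq c_2|j|^n\qquad(j\neq0)
\]
for some positive $c_1$ and $c_2$. Let $E=\{a^{pj^2}:1\leq j\leq m\}$, where $p$ is a positive integer. Since $|j^2-j'^2|\geq(j-j')^2$, the sums in (\ref{sparse}) are at most $4/(c_1p)$. Fix $p$ so that this is at most $\theta$. Then (\ref{bound}) says that $m=O(\log m)$ as $m\to\infty$, which is false.

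\emph{Suppose $a$ is hyperbolic}, with spectral radius $e^\kappa>1$. Conjugation preserves eigenvalues, so
\begin{equation}\label{spectral}
\|ha^jh^{-1}\|\geq e^{\kappa|j|}\qquad\text{for all } h\in H,\ j\in\Z .
\end{equation}
Since $H$ is not boost-like, $\min_j\|ha^j\|$ is an unbounded function of $h\in H$. Given an integer $k$ and $R>1$, we can therefore choose $h_1,\ldots,h_k\in H$ in turn so that $\min_j\|h_ia^j\|\geq R\|h_{i'}\|$ whenever $i'<i$.

Fix $i\neq i'$ and put $g_j=h_ia^jh_{i'}^{-1}$. Then $\|g_j\|\geq R$ for all $j$. This follows from submultiplicativity if $i'<i$, and by taking inverses otherwise. Let $j_0$ minimise $\|g_j\|$. By (\ref{spectral}),
\[
\|g_j\|^2\geq\|g_jg_{j_0}^{-1}\|\geq e^{\kappa|j-j_0|}.
\]
Combining the two bounds gives $\|g_j\|\geq R^{1/2}e^{\kappa|j-j_0|/4}$. So $\sum_j\|g_j\|^{-1}\leq c_\kappa R^{-1/2}$, where $c_\kappa$ depends only on $\kappa$.

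Now let
\[
E=\{\,h_ia^{pj}:1\leq i\leq k,\ 1\leq j\leq m\,\},
\]
which has $km$ elements. Using (\ref{spectral}) for the terms with $i=i'$, the sums in (\ref{sparse}) are at most
\[
\frac2{e^{p\kappa}-1}+kc_\kappa R^{-1/2}.
\]
First fix $p$ so that the first term is at most $\theta/2$. Then fix $k>Cp\log\|a\|$. Finally fix $R$ so that the second term is at most $\theta/2$, and choose the $h_i$. The set $E$ is now $\theta$-sparse for every $m$, and (\ref{bound}) gives
\[
km\leq C\Big(1+\log\max_i\|h_i\|+pm\log\|a\|\Big).
\]
This is false for large $m$.

Every $H$-covariant rule is thus almost surely constant. Since $S$ and $hS$ have the same distribution, its value is fixed by each $h\in H$.
\end{proof}

\section{Does the causal order suffice?}

Our rules use the space-time intervals between sprinkled points, whereas a causal set records only their order. One might hope to escape both lacunae by discarding the intervals. Kent \cite{kent} records a question of Dowker that bears on this: does the causal set of a Poisson sprinkling almost surely determine the intervals? We show that it does.

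Closely related results concern the limit of high density. Bogu\~n\'a and Krioukov \cite{bk} estimate spacelike distances by comparing the counts from two points to a distant element, and find vanishing errors even at the discreteness scale. Madsen \cite{madsen} proves approximate uniqueness of embeddings in curved space-times. We also use counts to distant elements, but obtain an exact formula at fixed density. Our last step, from timelike to spacelike intervals, is a standard trilateration (compare Refs.~\cite{madsen,hmm}).

For $x\prec z$, let $\tau(x,z)$ be the proper time, so that the causal interval has volume $c_n\tau(x,z)^n$ for a constant $c_n$. Let $\nu(x,z)$ be the number of sprinkled points strictly between $x$ and $z$, and put
\begin{equation}
T(x,z)=\big(\nu(x,z)/\rho c_n\big)^{1/n}.
\end{equation}

\begin{theorem}\label{order}
Almost surely, for all $x\prec y$ in $S$,
\begin{equation}\label{exact}
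\tau(x,y)=\liminf_{z\in S,\ z\succ y}\big[\,T(x,z)-T(y,z)\,\big],
\end{equation}
where the lower limit is taken along any enumeration of the points $z$. Moreover, there is a set of sprinklings of probability one, between any two of which every order isomorphism is the restriction of a Poincar\'e transformation.
\end{theorem}

\begin{proof}
Almost surely no two sprinkled points are null separated. By (\ref{mecke}) it is enough to prove (\ref{exact}) for a fixed timelike pair added to $S$, which we may take to be $y=0$ and $x=(-\tau_0,0,\ldots,0)$. Adding $y$ increases $\nu(x,z)$ by one. This does not affect the limit, since the estimates below show that $\nu(x,z)\to\infty$.

Fix $\epsilon>0$. If $\nu$ is a Poisson variable of mean $\rho c_n\sigma^n$, with $\sigma\geq\epsilon$, the Chernoff bound gives
\begin{equation}\label{chernoff}
\Pr\Big(\big|(\nu/\rho c_n)^{1/n}-\sigma\big|>\epsilon\Big)\leq2\exp\big(-\rho c_n\epsilon^2\sigma^{n-2}/3\big).
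\end{equation}
For $z\succ y$ with time coordinate $t$,
\[
\tau(x,z)^2=\tau_0^2+2\tau_0t+\tau(y,z)^2\geq2\tau_0t,\qquad \tau(y,z)\leq\tau(x,z)-\tau_0 .
\]
Apply (\ref{chernoff}) with $\sigma=\tau(x,z)$, and again with $\sigma=\tau(x,z)-\tau_0$, noting that a Poisson variable increases stochastically with its mean. For large $t$, the probability that either of the inequalities
\[
|T(x,z)-\tau(x,z)|\leq\epsilon,\qquad T(y,z)\leq\tau(x,z)-\tau_0+\epsilon
\]
fails is then at most $4\exp(-ct^{(n-2)/2})$, for some $c>0$. As $n\geq3$, this is integrable over the future cone of $y$. By (\ref{mecke}), both inequalities almost surely hold for all but finitely many sprinkled $z\succ y$. The lower limit is therefore at least $\tau_0-2\epsilon$.

Infinitely many sprinkled $z\succ y$ lie within Euclidean distance $1$ of the time axis. Along them $\tau(y,z)/t\to1$ and $\tau(x,z)-\tau(y,z)\to\tau_0$. The same argument gives $T(y,z)\geq\tau(y,z)-\epsilon$ for all but finitely many of them, so the lower limit is at most $\tau_0+2\epsilon$. Letting $\epsilon\to0$ along a sequence proves (\ref{exact}).

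Almost surely every future cone contains a sprinkled point, and any $n+1$ sprinkled points are affinely independent. Let $\psi$ be an order isomorphism between two sprinklings that have these properties and satisfy (\ref{exact}). It preserves the proper times of related pairs. Given any $x$ and $y$, choose a chain of $n+1$ elements in their common future. The proper times within the chain determine the Gram matrix of its displacement vectors, so some $g\in G$ agrees with $\psi$ on the chain. A point of $M^n$ is determined by its intervals to $n+1$ affinely independent points, so $g$ also agrees with $\psi$ at $x$ and $y$. Thus $\psi$ preserves all intervals. The same reasoning, applied to any one such chain, now shows that a single $g$ agrees with $\psi$ everywhere.
\end{proof}

Given only a Poisson causal set with some marked elements, we can therefore recover its embedding up to a Poincar\'e transformation and apply the rules of Theorem \ref{main}. By covariance, the positions of the elements relative to the resulting frame or lattice do not depend on the embedding chosen.

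\section{Summary: sprinklings and residual symmetries}

Kent asked that discreteness should break no continuous symmetry left by any given data. No Poincar\'e invariant point process in three or more dimensions meets this demand. Every one of them breaks all non-trivial compact groups and all boost-like groups. The Poisson process breaks nothing else, and so comes as close to meeting the demand as a point process can. Keeping only its causal order changes neither conclusion.

Part (iii) of Theorem \ref{main} does depend on the process. Since $W$ has finite volume, a uniformly random Poincar\'e image of $\Z^n$ is itself a sprinkling process, and it selects a lattice with no data at all.

These results are kinematical. The rule that selects a lattice uses points arbitrarily far away, and we do not claim that any reasonable dynamics is sensitive to it. Nor do they settle how a theory whose invariant propositions have only trivial probabilities should be tested. They do show that the zero-one law behind that problem is a special case of a much stronger statement. Unless the data leave a compact or boost-like group, every geometric object that can be covariantly defined from the data and a Poisson sprinkling is almost surely independent of which sprinkling occurred.

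\begin{thebibliography}{99}

\bibitem{dhs} F.~Dowker, J.~Henson and R.~D.~Sorkin, Quantum gravity phenomenology, Lorentz invariance and discreteness, Mod. Phys. Lett. A \textbf{19}, 1829 (2004).

\bibitem{bhs} L.~Bombelli, J.~Henson and R.~D.~Sorkin, Discreteness without symmetry breaking: a theorem, Mod. Phys. Lett. A \textbf{24}, 2579 (2009).

\bibitem{kent} A.~Kent, Are there testable discrete Poincar\'e invariant physical theories?, arXiv:1803.11484.

\bibitem{ds} F.~Dowker and R.~D.~Sorkin, Symmetry-breaking and zero-one laws, Class. Quantum Grav. \textbf{37}, 155007 (2020), arXiv:1909.06070.

\bibitem{evans} S.~N.~Evans, A zero-one law for linear transformations of L\'evy noise, Contemp. Math. \textbf{516}, 189 (2010).

\bibitem{lp} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Chapter 4.

\bibitem{sinai} Ya.~G.~Sinai, On a weak isomorphism of transformations with invariant measure, Mat. Sb. \textbf{63}, 23 (1964).

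\bibitem{ow} D.~Ornstein and B.~Weiss, Geodesic flows are Bernoullian, Israel J. Math. \textbf{14}, 184 (1973).

\bibitem{rbowen} R.~Bowen, Periodic points and measures for Axiom A diffeomorphisms, Trans. Amer. Math. Soc. \textbf{154}, 377 (1971).

\bibitem{qs} A.~Quas and T.~Soo, Weak mixing suspension flows over shifts of finite type are universal, arXiv:1110.1113; Ergodic universality of some topological dynamical systems, arXiv:1208.3501.

\bibitem{kerr} D.~Kerr, Bernoulli actions of sofic groups have completely positive entropy, Israel J. Math. \textbf{202}, 461 (2014).

\bibitem{lbowen} L.~Bowen, Examples in the entropy theory of countable group actions, arXiv:1704.06349, Theorem 3.14.

\bibitem{bhc} A.~Borel and Harish-Chandra, Arithmetic subgroups of algebraic groups, Ann. of Math. \textbf{75}, 485 (1962).

\bibitem{hm} R.~Howe and C.~C.~Moore, Asymptotic properties of unitary representations, J. Funct. Anal. \textbf{32}, 72 (1979).

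\bibitem{hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. \textbf{58}, 13 (1963).

\bibitem{iwasawa} K.~Iwasawa, On some types of topological groups, Ann. of Math. \textbf{50}, 507 (1949).

\bibitem{cr} C.~W.~Curtis and I.~Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras} (Interscience, 1962), \S36.

\bibitem{bk} M.~Bogu\~n\'a and D.~Krioukov, Measuring spatial distances in causal sets via causal overlaps, arXiv:2401.17376.

\bibitem{madsen} N.~Madsen, On the uniqueness of embeddings of causal sets, arXiv:2607.05840.

\bibitem{hmm} C.~A.~Hu, D.~A.~Meyer and E.~J.~Q.~Meyer, Reconstructing Minkowski geometry from causal separations, arXiv:2601.03280.

\end{thebibliography}

\end{document}
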